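\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\BB}{\mathbb B}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Optimal stability constants]{Optimal stability constants in interpolation inequalities, R\'enyi divergence and best matching Barenblatt profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a stability estimate with optimal constant for the Gagliardo-Nirenberg-Sobolev inequalities associated with the fast diffusion equation. The logarithmic deficit is bounded from below by a R\'enyi divergence of small order to the best matching Barenblatt profile. No moment or tail condition is needed, and $k$ equal bumps which move apart saturate the estimate, for every $k$. The order of the divergence is computable for all exponents. It can be taken equal to $10^{-3}$, in every dimension, for a sequence of exponents which goes from Sobolev's inequality to the logarithmic Sobolev inequality. This gives a dimension-free stability estimate with optimal constant for the logarithmic Sobolev inequality. The main tool is a decomposition based on the best matching \emph{mixture} of profiles, which turns an improved inequality with a rough constant into a sharp one.
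\end{abstract}
\maketitle

\section{Introduction and main results}

Let $d\ge1$, and take $1<p<\infty$ if $d\le2$, $1<p\le d/(d-2)$ if $d\ge3$. We study the Gagliardo-Nirenberg-Sobolev inequalities
\begin{equation}\label{GN}
\nrm f{2p}\le\mathcal C\,\nrm{\nabla f}2^\theta\,\nrm f{p+1}^{1-\theta}\,,\qquad\theta:=\tfrac{d\,(p-1)}{p\,(d+2-p\,(d-2))}\,,
\end{equation}
where $\mathcal C$ is the best constant. The function $f$ belongs to the completion $\mathcal H$ of $C_c^\infty(\R^d)$ for the norm $\theta\,\nrm{\nabla f}2+(1-\theta)\,\nrm f{p+1}$. Set
\[
N:=\frac{2\,p}{p-1}\,,\qquad n:=2\,N-d>2\,,\qquad\gamma:=1-\frac2n\,.
\]
By \cite{DD}, the optimal functions are obtained from $F_p(x):=(1+|x|^2)^{-1/(p-1)}$ by multiplications, translations and dilations. For such a function, the probability density proportional to $|f|^{2p}$ is one of the \emph{Barenblatt profiles}
\[
B_{y,t}(x):=\frac1{M_*\,t^d}\Big(1+\frac{|x-y|^2}{t^2}\Big)^{-N},\quad y\in\R^d,\ t>0\,,\qquad M_*:=\int_{\R^d}F_p^{2p}\,dx\,.
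\]

For two probability densities and $\beta\in(0,1)$, the relative entropy and the \emph{R\'enyi divergence} of order $\beta$ are
\[
H(\rho\,|B):=\int\rho\,\log\frac\rho B\,,\qquad D_\beta(B\,\|\,\rho):=-\frac1{1-\beta}\,\log\int B^\beta\rho^{1-\beta}\,.
\]
Given $f\in\mathcal H\setminus\{0\}$, let $\rho_f:=|f|^{2p}/\nrm f{2p}^{2p}$. We compare the logarithmic deficit with the divergence to the best matching profile, that is,
\[
\mathcal L[f]:=\frac d\theta\,\log\frac{\mathcal C\,\nrm{\nabla f}2^\theta\,\nrm f{p+1}^{1-\theta}}{\nrm f{2p}}\qquad\text{and}\qquad\mathcal R_\beta[f]:=\inf_{y,t}D_\beta(B_{y,t}\,\|\,\rho_f)\,.
\]
Both are non-negative, share the invariances of \eqref{GN}, and vanish only on optimal functions. Here is our main result.

\begin{theorem}\label{Thm:Main}
For any $d$ and $p$ as above, there is a computable $\beta_\star=\beta_\star(p,d)>0$ such that, for any $\beta\in(0,\beta_\star]$,
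\begin{equation}\label{Main}
\mathcal L[f]\ge\mathcal R_\beta[f]\qquad\forall\,f\in\mathcal H\setminus\{0\}\,.
\end{equation}
If $4\,p/(p-1)$ is an integer, one can take $\beta_\star=10^{-3}$, whatever the dimension.

The constant $1$ in front of $\mathcal R_\beta$ is optimal. More precisely, for any integer $k\ge1$, there is a sequence along which both sides of \eqref{Main} converge to $\log k$.
\end{theorem}

The exponents for which we obtain $\beta_\star=10^{-3}$ include $p=d/(d-2)$ and accumulate at $p=1$.

Inequality \eqref{Main} has a non-homogeneous form. Define the \emph{local mass}
\[
\mathsf M_\beta[f]:=\sup_{y,t}\Big(\int_{\R^d}|f|^{2p\,(1-\beta)}\,B_{y,t}^\beta\,dx\Big)^{\frac1{1-\beta}}=\nrm f{2p}^{2p}\,e^{-\mathcal R_\beta[f]}\,.
\]
Assume that $\theta<1$ and let $\mathcal A[f]$ be any combination of $\nrm{\nabla f}2^2$ and $\nrm f{p+1}^{p+1}$ with positive coefficients. Let $\mathsf K$ be the best constant in $\mathcal A[f]\ge\mathsf K\,\nrm f{2p}^{2p\gamma}$. The minimum of $\mathcal A$ over the dilations which preserve $\nrm f{2p}$ is $\mathsf K\,\nrm f{2p}^{2p\gamma}\,e^{(1-\gamma)\mathcal L[f]}$. Hence \eqref{Main} is equivalent to
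\begin{equation}\label{NonHom}
\mathcal A[f]\ge\mathsf K\,\mathsf M_\beta[f]^{\gamma-1}\int_{\R^d}|f|^{2p}\,dx\qquad\forall\,f\in\mathcal H\setminus\{0\}\,.
\end{equation}
In other words, the total mass can be replaced by the local mass in the nonlinear factor, at no cost in the sharp constant.

Since the order is uniform, we can let $p\to1$.

\begin{corollary}\label{Cor:LSI}
Let $\rho$ be a probability density on $\R^d$ with finite second moment and $\sqrt\rho\in\mathrm H^1(\R^d)$. For any $\beta\in(0,10^{-3}]$, we have
\[
\frac d2\,\log\Big(\frac1{2\,\pi\,e\,d}\int_{\R^d}\frac{|\nabla\rho|^2}\rho\,dx\Big)-\int_{\R^d}\rho\,\log\rho\,dx\ \ge\ \inf_GD_\beta(G\,\|\,\rho)\,,
\]
where $G$ ranges over Gaussian densities whose covariance is a multiple of the identity. The constant $1$ on the right hand side is optimal in every dimension.
\end{corollary}

The Csisz\'ar-Kullback inequality $D_\beta(B\,\|\,\rho)\ge\frac\beta2\,\nrm{\rho-B}1^2$ (see \cite[Theorem~31]{EH}) gives a quadratic estimate in $\mathrm L^1$.

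\begin{corollary}
Under the assumptions of Theorem~\ref{Thm:Main},
\[
\mathcal L[f]\ge\tfrac12\,\beta_\star\,\inf_{y,t}\nrm{\rho_f-B_{y,t}}1^2\,.
\]
\end{corollary}

\medskip The stability problem goes back to H.~Brezis and E.~Lieb \cite{BL}. For Sobolev's inequality it was solved, with a non-constructive constant, by G.~Bianchi and H.~Egnell \cite{BE}. J.~Dolbeault and G.~Toscani \cite{DT} introduced best matching Barenblatt profiles in this context. They obtained an explicit remainder in the subcritical range, quartic in the $\mathrm L^1$ distance, under a normalization of the second moment. Quadratic estimates were deduced from Bianchi-Egnell type results in \cite{CF,Se,Ng}, and made constructive under a tail condition in \cite{BDNS}. For the Sobolev and logarithmic Sobolev inequalities, \cite{DEFFL} provides constants with the optimal dependence on the dimension.

The optimal constants in these estimates are unknown. In the Bianchi-Egnell inequality, T.~K\"onig \cite{K1,K2} showed that the optimal constant is attained and is strictly below the two natural candidates, given by the spectral gap and by two distant bubbles. See \cite{DS} for the logarithmic case. Recently J.~Wei, Z.~Yan and Z.~Ye \cite{WYY} found the optimal improvement of Sobolev's inequality on the sphere under a center of mass condition, which prescribes the optimal function used for comparison. In Theorem~\ref{Thm:Main} the constant is optimal, the infimum is taken over all optimal functions, and the whole family \eqref{GN} is covered. The distance, on the other hand, is weaker than the gradient distance of \cite{BE,DEFFL}. Inequality \eqref{NonHom} is also related to the refined inequalities with Besov or Morrey norms of \cite{GMO,PP,VS}, in which the constants are not sharp.

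\medskip The reason why a sharp constant can be reached is the following. Distant bumps interact, and this lowers the deficit. They also lower $\mathcal R_\beta$, through the tails of $B^\beta$. If $\beta$ is small, the second effect has a longer range and dominates.

To make this uniform in the dimension, we match a density with a mixture of profiles, as in rate-distortion theory \cite{Be} and in the maximum likelihood estimation of mixtures \cite{Li}. This splits the density into pieces. The deficit pays for the mutual information of the splitting with coefficient exactly $1$. The localization error is quadratic in a small parameter, while an improved inequality for the pieces provides a gain which is linear in it. Mixtures were used by R.~Eldan, J.~Lehec and Y.~Shenfeld \cite{ELS} for the stability of the logarithmic Sobolev inequality, with a different construction.

\medskip The plan is as follows. Section~\ref{Sec:Sphere} rewrites Sobolev's inequality in terms of relative entropies. Section~\ref{Sec:Loc} contains the improved inequality for the pieces and Section~\ref{Sec:Mix} the decomposition. Section~\ref{Sec:Sub} treats all subcritical exponents by an independent argument, which relies on \cite{BDNS}. The main results are proved in Section~\ref{Sec:Proofs} and discussed in Section~\ref{Sec:Concl}. Numerical constants are checked in Appendix~\ref{App}.

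\section{A relative entropy formulation on the sphere}\label{Sec:Sphere}

In Sections~\ref{Sec:Sphere}--\ref{Sec:Mix}, $n\ge3$ is an integer. Integrals and densities refer to the uniform probability measure on $\Sn\subset\R^{n+1}$. Set
\[
2^*:=\frac{2\,n}{n-2}\,,\qquad\lambda:=\frac{n\,(n-2)}4\,,\qquad Q(u,v):=\int\Big(u\,v+\frac1\lambda\,\nabla u\cdot\nabla v\Big)\,,
\]
and $Q[u]:=Q(u,u)$. For $b=r\,e\in\R^{n+1}$ with $r\ge0$ and $|e|=1$, let
\[
P_b(x):=(\cosh r-\sinh r\;e\cdot x)^{-1}\,,\qquad J_b:=P_b^n\,,\qquad U_b:=P_b^{(n-2)/2}\,.
\]
The probability densities $J_b$ are the Jacobians of the conformal maps of $\Sn$. Under stereographic projection, they become the Barenblatt profiles on $\R^n$ with $N=n$. As $b\to0$,
\begin{equation}\label{Taylor}
\log J_b=n\,b\cdot x-\tfrac n2\,\big(|b|^2-(b\cdot x)^2\big)+O(|b|^3)\,.
\end{equation}

A \emph{pair} $(u,\pi)$ consists of a non-negative $u\in\mathrm H^1(\Sn)$ and a probability density $\pi$ with $H(\pi|1)<\infty$. We define
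\[
\mathcal G[u,\pi]:=\frac n2\,\Big(Q[u]-1+\int\pi\,\log\frac\pi{u^2}\Big)-H(\pi|1)\in(-\infty,+\infty]\,.
\]
This extends the Sobolev deficit:
\begin{equation}\label{Deficit}
\mathcal G[u,\pi]=\frac n2\,\log\frac{Q[u]}{\nrm u{2^*}^2}\qquad\text{if}\quad Q[u]=1\quad\text{and}\quad\pi=\frac{u^{2^*}}{\int u^{2^*}}\,.
\end{equation}

A conformal map $\varphi$ with Jacobian $J$ transforms $(u,\pi)$ into $(J^{1/2^*}u\circ\varphi,\,J\,\pi\circ\varphi)$. This action preserves $Q$ and the relative entropy of two densities, and permutes the $J_b$ transitively. It preserves $\mathcal G$, because the terms in $\log J$ cancel. To work \emph{in the frame $b$} means to apply a conformal map which sends $J_b$ to $1$. The invariance of $Q$ reads
\begin{equation}\label{Ground}
\lambda\,Q[u]=\int|\nabla u-u\,\nabla\log U_b|^2+\lambda\int u^2\,P_b^2\,.
\end{equation}
Since $\int\big(u^2-\pi+\pi\log(\pi/u^2)\big)\ge0$, we have $\frac2{n-2}\int|\nabla u|^2\le\mathcal G[u,\pi]+H(\pi|1)$. In the frame $b$, this gives
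\begin{equation}\label{Fisher}
\frac2{n-2}\int|\nabla u-u\,\nabla\log U_b|^2\le\mathcal G[u,\pi]+H(\pi|J_b)\,.
\end{equation}

\section{An improved inequality for localized densities}\label{Sec:Loc}

We say that a probability density $\pi$ is \emph{$\tau$-localized} if $\int\pi\,J_b^\tau\le1$ for all $b$. By Jensen's inequality, this property is inherited by smaller values of $\tau$. From now on,
\[
\tau:=\tfrac1{151}\,,\qquad\tau':=\tfrac1{150}\,,\qquad a:=\tfrac1{600}\,,\qquad\text{so that}\quad\tfrac1{1-\tau}=1+4\,a\,.
\]

\begin{proposition}\label{Prop:Loc}
If $(u,\pi)$ is a pair and $\pi$ is $\tau$-localized, then
\[
\Phi[u,\pi]:=\mathcal G[u,\pi]-a\,H(\pi|1)\ge0\,.
\]
\end{proposition}

We shall prove that a negative infimum would be attained at a pair for which the constraint is not active, and then use the second variation. We need three exponents,
\[
q:=\frac{4\,n}{2\,n-3}\ <\ 2^*\ <\ s:=\frac{2\,n}{n-2-2\,a}\ <\ s':=\frac{2\,n}{n-2-4\,a}\,.
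\]
With these notations,
\begin{equation}\label{Phi}
\Phi[u,\pi]=\frac n2\,\big(Q[u]-1\big)+\frac ns\int\pi\,\log\frac\pi{u^s}\,.
\end{equation}
The pairs that we shall meet solve the Euler-Lagrange equation
\begin{equation}\label{EL}
Q(u,\psi\,u)=\int\psi\,\pi\qquad\text{for any Lipschitz function }\psi\,.
\end{equation}
It implies that $Q[u]=1$ and that, for smooth $g$ and $\psi$,
\begin{gather}
Q[g\,u]=\int g^2\,\pi+\frac1\lambda\int u^2\,|\nabla g|^2\,,\label{Prod}\\
\int\psi\,\pi=\int\psi\,\Big(u^2+\frac1\lambda\,|\nabla u|^2\Big)-\frac1{2\,\lambda}\int u^2\,\Delta\psi\,.\label{Weak}
\end{gather}

\begin{lemma}\label{Lem:Herbst}
Assume that a pair satisfies \eqref{EL}, $\int x\,\pi=0$, and
\begin{equation}\label{Sob}
\Big(\int g^q\,\pi\Big)^{2/q}\le Q[g\,u]\qquad\text{for any smooth }g>0\,.
\end{equation}
Then $\pi$ is $\tau'$-localized, and $\mathbf M:=\int x\otimes x\,\pi$ satisfies
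\begin{equation}\label{Moment}
\mathbf M\le\frac8{3\,(n+1)}\,\mathrm{Id}\le\frac23\,\mathrm{Id}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=e\cdot x$ with $|e|=1$. Take $g=1+\varepsilon\,z$ in \eqref{Sob} and use \eqref{Prod}. At order $\varepsilon^2$, we get $(q-2)\int z^2\,\pi\le\lambda^{-1}\int u^2\,|\nabla z|^2\le\lambda^{-1}$. This gives \eqref{Moment}.

Write $\mathrm{Ent}(g^2):=\int g^2\log\big(g^2/\!\int g^2\pi\big)\,\pi$. Jensen's inequality, \eqref{Sob} and \eqref{Prod} yield
\begin{equation}\label{LSI}
\mathrm{Ent}(g^2)\le\frac q{q-2}\,\Big(\nrm g{\mathrm L^q(\pi)}^2-\nrm g{\mathrm L^2(\pi)}^2\Big)\le\frac{2\,n}{3\,\lambda}\int u^2\,|\nabla g|^2\,.
\end{equation}
We now adapt Herbst's argument (see \cite{BGL}). Fix $b=r\,e$ and let $\ell:=\log P_b$. For any $w\in\mathrm H^1(\Sn)$, we claim that
\[
\int w^2\,|\nabla\ell|^2\le L^2\,Q[w]\,,\qquad L^2:=\min\{\sinh^2r,\,12\}\,.
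\]
Indeed, $|\nabla\ell|^2=\sinh^2r\,(1-z^2)\,P_b^2\le\sinh^2r$. Moreover, by \eqref{Ground}, both $\nabla w$ and $\nabla w-\frac{n-2}2\,w\,\nabla\ell$ have squared $\mathrm L^2$ norm at most $\lambda\,Q[w]$. Hence $\int w^2|\nabla\ell|^2\le\frac{4n}{n-2}\,Q[w]\le12\,Q[w]$.

Apply the claim to $w=g\,u$, with $g=e^{\kappa\ell/2}$ and $0<\kappa\le n\,\tau'$. By \eqref{Prod},
\[
\frac1\lambda\int u^2\,|\nabla g|^2\le\frac{\kappa^2L^2}{4\,\lambda}\,\Big(\int g^2\,\pi+\frac1\lambda\int u^2\,|\nabla g|^2\Big)\,.
\]
Since $\kappa^2L^2/(4\lambda)\le36\,\tau'^2<0.002$, the last term can be absorbed, and \eqref{LSI} gives
\[
\frac d{d\kappa}\Big(\frac1\kappa\,\log\int e^{\kappa\ell}\,\pi\Big)=\frac{\mathrm{Ent}(g^2)}{\kappa^2\int g^2\,\pi}\le\frac{2.02\,L^2}{3\,(n-2)}\,.
\]
After an integration on $(0,n\,\tau')$, and using $n\le3\,(n-2)$, we obtain
\[
\frac1{n\,\tau'}\,\log\int\pi\,J_b^{\tau'}\le\frac{L^2}{70}-h(r)\,,\qquad h(r):=\int\log(\cosh r-z\,\sinh r)\,\pi\,.
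\]
We have $h(0)=h'(0)=0$ and, by \eqref{Moment}, $h''(r)=\int(1-z^2)\,P_b^2\,\pi\ge\frac13\,e^{-2r}$. Therefore $h(r)\ge\frac1{12}\,(2\,r-1+e^{-2r})\ge L^2/70$; see Appendix~\ref{App} for the last inequality.
\end{proof}

\begin{lemma}\label{Lem:Int}
If a pair satisfies \eqref{EL} and $\pi$ is $\tau'$-localized, then $\nrm u{s'}$ is bounded by a constant which depends only on $n$.
\end{lemma}

\begin{proof}
By \eqref{Weak}, $(1-\frac1{2\lambda}\Delta)\,u^2\le\pi$ in the sense of distributions. Hence
\[
u(x)^2\le C\int|x-y|^{2-n}\,\pi(y)\,.
\]
If $e^{-r}=\varepsilon$, then $J_{re}\ge(2\,\varepsilon)^{-n}$ on the cap $\{|x-e|\le\varepsilon\}$. This cap therefore has $\pi$-measure at most $(2\,\varepsilon)^{n\tau'}$, so that $\int|x-y|^{-n\tau}\,\pi(y)\le C$ for all $x$. With $\sigma=s'/2$, H\"older's inequality gives
\[
u(x)^{2\sigma}\le C\int|x-y|^{-(n-2)\,\sigma+n\tau(\sigma-1)}\,\pi(y)\,.
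\]
The kernel is integrable in $x$, because $\sigma<n/(n-2-8\,a)$.
\end{proof}

Let $\mu$ be the infimum of $\Phi$ over the pairs such that $\pi$ is $\tau$-localized.

\begin{lemma}\label{Lem:Exist}
If $\mu<0$, then $\mu$ is finite and is attained at a pair such that $\pi$ is $\tau'$-localized, $\int x\,\pi=0$, and \eqref{Moment} holds.
\end{lemma}

\begin{proof}
Call \emph{weight} a bounded function $W\ge0$, $W\not\equiv0$, such that $\int W\,J_b^\tau\le1$ for all $b$. Set
\[
\Phi_W[u,\pi]:=\mathcal G[u,\pi]+\tfrac14\,H(\pi|1)-\big(\tfrac14+a\big)\int\pi\,\log W\,.
\]
Since $\int W\le1$, we have $\int\pi\log W\le H(\pi|1)$, that is, $\Phi_W\ge\Phi$. If $\pi$ is $\tau$-localized, then $W=\min\{\pi,j\}$ is a weight and $\Phi_W[u,\pi]\to\Phi[u,\pi]$ as $j\to\infty$. Hence there are weights $W_j$ such that
\[
\limsup_{j\to\infty}\,\inf\Phi_{W_j}\le\mu\,,
\]
where the infimum is taken over \emph{all} pairs.

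For a given weight, let $w:=W^{q\,(1/4+a)/n}$. Then
\[
\Phi_W[u,\pi]=\frac n2\,\big(Q[u]-1\big)+\frac nq\int\pi\,\log\frac\pi{w\,u^q}\,.
\]
This is minimal when $\pi=w\,u^q/\int w\,u^q$ and $u$ maximizes $\int w\,u^q$ under the constraint $Q[u]=1$. As $q<2^*$ and $w$ is bounded, a maximizer exists, and it is bounded by elliptic regularity. Its Euler-Lagrange equation implies \eqref{EL}. A comparison of $u$ with $g\,u$ gives \eqref{Sob}.

Let $(u_j,\pi_j)$ be a minimizer of $\Phi_{W_j}$. If conformal maps act on weights by $W\mapsto J^{1-\tau}\,W\circ\varphi$, the class of weights and the value of $\Phi_W$ are preserved. The function $b\mapsto H(\pi_j|J_b)$ tends to $+\infty$ at infinity, since $\pi_j$ is bounded. In the frame given by its minimum, \eqref{Taylor} shows that $\int x\,\pi_j=0$. Hence Lemmas~\ref{Lem:Herbst} and~\ref{Lem:Int} apply to $(u_j,\pi_j)$.

By Jensen's inequality, $s'\int\pi_j\log u_j\le H(\pi_j|1)+\log\int u_j^{s'}$. With \eqref{Phi}, we get
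\[
\Phi_{W_j}[u_j,\pi_j]\ge\Phi[u_j,\pi_j]\ge\Big(\frac ns-\frac n{s'}\Big)\,H(\pi_j|1)-C\,.
\]
Thus $\mu$ is finite and $H(\pi_j|1)$ is bounded. Along a subsequence, $\pi_j\rightharpoonup\pi$ in $\mathrm L^1$, $u_j\rightharpoonup u$ in $\mathrm H^1$, and $u_j\to u$ in $\mathrm L^s$. The relative entropy is jointly lower semicontinuous, so $H(\pi|1)<\infty$ and $\Phi[u,\pi]\le\mu$. The three properties of $\pi_j$ in the statement pass to the limit. In particular $\pi$ is $\tau$-localized and $\Phi[u,\pi]=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Loc}]
Assume that $\mu<0$ and let $(u,\pi)$ be given by Lemma~\ref{Lem:Exist}. The variations $(1+\varepsilon\,\psi)\,u$, with $\pi$ fixed, show that \eqref{EL} holds. As in the method of R.~Frank and E.~Lieb \cite{FL}, we shall test the second variation with the coordinate functions. Related moment identities are used in \cite{WYY}.

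\smallskip\noindent\emph{Step 1: admissible variations.} Let $e$ be a unit eigenvector of $\mathbf M$ with eigenvalue $m$. With $z=e\cdot x$ and $c=2^*$, set
\[
u_\varepsilon:=(1+\varepsilon\,z)\,u\,,\qquad\pi_\varepsilon:=(1+\varepsilon\,c\,z)\,\pi\,.
\]
By \eqref{Taylor}, \eqref{Moment} and the implicit function theorem, $b\mapsto H(\pi_\varepsilon|J_b)$ has a critical point $b_\varepsilon$ near $0$, which depends smoothly on $\varepsilon$, and
\begin{equation}\label{Shift}
H(\pi_\varepsilon|J_{b_\varepsilon})=H(\pi_\varepsilon|1)-\frac{n\,c^2\,m^2}{2\,(1-m)}\,\varepsilon^2+O(\varepsilon^3)\,.
\end{equation}
We claim that $\pi_\varepsilon$ is $\tau$-localized in the frame $b_\varepsilon$ for small $\varepsilon$. This means that
\[
Z_\varepsilon(b):=\int\pi_\varepsilon\,(J_b/J_{b_\varepsilon})^\tau\le1\qquad\forall\,b\,.
\]
Since $\pi$ is $\tau'$-localized and $\tau<\tau'$, we have $Z_0(b)<1$ for $b\ne0$, by the strict form of Jensen's inequality. We also have $Z_0(b)\to0$ as $|b|\to\infty$, because $J_b^\tau$ tends to $0$ in measure and is bounded in $\mathrm L^{\tau'/\tau}(\pi)$. The Hessian of $Z_0$ at $0$ is $-\,n\,\tau\,(\mathrm{Id}-(1+n\,\tau)\,\mathbf M)$, which is negative definite by \eqref{Moment}. Finally, $Z_\varepsilon\to Z_0$ in $C^2_{\rm loc}$ and $Z_\varepsilon\le(1+o(1))\,Z_0$ uniformly. Hence the maximum of $Z_\varepsilon$ is attained at its unique critical point near $0$. This point is $b_\varepsilon$, where $Z_\varepsilon=1$. The claim follows.

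\smallskip\noindent\emph{Step 2: the second variation.} By Step 1, the function $\varepsilon\mapsto\mathcal G[u_\varepsilon,\pi_\varepsilon]-a\,H(\pi_\varepsilon|J_{b_\varepsilon})$ has a local minimum at $0$. We expand it using \eqref{Phi}, \eqref{Prod} and \eqref{Shift}. The coefficient of $\frac n2\,\varepsilon^2$ is
\[
\frac1\lambda\int u^2\,(1-z^2)+(2-2\,c)\,m+\frac{c^2\,m}s+\frac{a\,c^2\,m^2}{1-m}\ge0\,.
\]
Set $\omega:=(n+1)\,m-1$. Since $1/s=1/c-a/n$, this reads
\[
\frac1\lambda\int u^2\,(1-z^2)\ge(c-2)\,m-\frac{a\,c^2}n\,\frac{m\,\omega}{1-m}\,.
\]
We sum over an orthonormal basis of eigenvectors. We have $\sum m_i=1$ and $\sum\omega_i=0$, so that
\[
\sum\frac{m_i\,\omega_i}{1-m_i}=\sum\omega_i\,\Big(\frac{m_i}{1-m_i}-\frac1n\Big)=\frac1n\sum\frac{\omega_i^2}{1-m_i}\,.
\]
Define $X,Y\ge0$ by
\[
X^2:=\sum\omega_i^2\,,\qquad Y^2:=(n-2)\,\Big(1-\int u^2\Big)=\frac4n\int|\nabla u|^2\,.
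\]
As $n/\lambda=c-2=4/(n-2)$ and $m_i\le2/3$, we arrive at
\begin{equation}\label{XY}
Y^2\le a\sum\frac{\omega_i^2}{1-m_i}\le\frac{X^2}{200}\,.
\end{equation}

\smallskip\noindent\emph{Step 3: an estimate in the other direction.} Take $\psi=z^2$ in \eqref{Weak}. Since $\Delta z^2=2-2\,(n+1)\,z^2$, we get
\begin{equation}\label{u2}
\int u^2\,z^2\le\frac{\lambda\,m+1}{\lambda+n+1}\le\frac8{3\,(n+1)}\,.
\end{equation}
Next take $\psi=x\cdot\mathbf Ax$, with $\mathbf A:=(n+1)\,\mathbf M-\mathrm{Id}$. We have $\Delta\psi=-\,2\,(n+1)\,\psi$ and $(n+1)\int\psi\,\pi=X^2$. Therefore \eqref{Weak} becomes
\[
X^2=\frac{n+1}\lambda\int\psi\,|\nabla u|^2+\Big(1+\frac{n+1}\lambda\Big)\int u\,\nabla u\cdot\nabla\psi\,.
\]
Here $\psi\le5/3$ by \eqref{Moment}. Moreover $|\nabla\psi|\le2\,|\mathbf Ax|$, so that $\int u^2\,|\nabla\psi|^2\le\frac{32}{3\,(n+1)}\,X^2$ by \eqref{u2}. For any $n\ge3$, the Cauchy-Schwarz inequality gives
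\[
X^2\le\tfrac{20}3\,Y^2+\tfrac{19}3\,\sqrt{\tfrac83}\;X\,Y\,,\qquad\text{hence}\quad X\le11\,Y\,.
\]
Together with \eqref{XY}, this forces $Y=0$. Then $u=1$, $\pi=1$ by \eqref{EL}, and $\mu=0$, a contradiction.
\end{proof}

\section{Best matching by mixtures}\label{Sec:Mix}

We now remove the localization assumption.

\begin{theorem}\label{Thm:Mix}
Let $(u,\pi)$ be a pair of smooth positive functions. There are a compactly supported probability measure $\nu$ on $\R^{n+1}$ and probability densities $\pi_b$ such that $\pi=\int\pi_b\,d\nu(b)$ and
\[
\mathcal G[u,\pi]\ge\int\Big(H(\pi_b|\pi)+\frac1{999}\,H(\pi_b|J_b)\Big)\,d\nu(b)\,.
\]
\end{theorem}

The first term, $\mathsf I:=\int H(\pi_b|\pi)\,d\nu(b)$, is the mutual information of the decomposition.

\begin{proof}
\emph{Step 1: the mixture.} We maximize $\int\pi\,\log\mathsf k$ among all mixtures $\mathsf k=\int J_b^\tau\,d\nu(b)$. The map $b\mapsto J_b^\tau\in\mathrm L^1(\Sn)$ extends continuously by $0$ at $b=\infty$. The set of mixtures associated with probability measures on $\R^{n+1}\cup\{\infty\}$ is therefore compact in $\mathrm L^1$. By Fatou's lemma applied to $\pi\,(\mathsf k-\log\mathsf k)$, a maximizer exists. It puts no mass at infinity, and $\mathsf k$ is bounded from below by a positive constant. Differentiating along $(1-\varepsilon)\,\nu+\varepsilon\,\delta_b$, we find that
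\begin{equation}\label{KT}
\int\frac\pi{\mathsf k}\,J_b^\tau\le1\qquad\forall\,b\,.
\end{equation}
The average of the left hand side with respect to $\nu$ is $1$, so equality holds $\nu$-almost everywhere. As the left hand side tends to $0$ at infinity, $\nu$ has compact support and $\mathsf k$ is smooth.

Define
\[
w_b:=J_b^\tau/\mathsf k\,,\qquad\pi_b:=w_b\,\pi\,,\qquad u_b:=\sqrt{w_b}\;u\,.
\]
Then $\int w_b\,d\nu=1$, and $\pi_b$ is a probability density for $\nu$-almost every $b$. Condition \eqref{KT} means that $\int\pi_b\,(J_{b'}/J_b)^\tau\le1$ for all $b'$. In other words, $\pi_b$ is $\tau$-localized in the frame $b$. By Proposition~\ref{Prop:Loc},
\begin{equation}\label{Pieces}
\overline{\mathcal G}:=\int\mathcal G[u_b,\pi_b]\,d\nu\ \ge\ a\,\overline H\,,\qquad\text{where}\quad\overline H:=\int H(\pi_b|J_b)\,d\nu\,.
\end{equation}

\smallskip\noindent\emph{Step 2: the localization error.} For each $x$, let $\mathsf V(x)$ be the variance of the vector $\nabla\log J_b(x)$ with respect to the probability measure $w_b(x)\,d\nu(b)$. We have
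\[
\int|\nabla u_b|^2\,d\nu=|\nabla u|^2+\tfrac14\,\tau^2\,u^2\,\mathsf V\,,\qquad\frac{\pi_b}{u_b^2}=\frac\pi{u^2}\,,
\]
and $\int H(\pi_b|1)\,d\nu=H(\pi|1)+\mathsf I$. This gives the identity
\begin{equation}\label{IMS}
\mathcal G[u,\pi]=\mathsf I+\overline{\mathcal G}-\mathsf E\,,\qquad\mathsf E:=\frac2{n-2}\,\frac{\tau^2}4\int u^2\,\mathsf V\,.
\end{equation}
To estimate $\mathsf E$, observe that
\[
\nabla\log\frac{u_b}{U_b}=\nabla\log\frac u{\sqrt{\mathsf k}}-\Big(\frac1{2^*}-\frac\tau2\Big)\,\nabla\log J_b\,,
\]
where the first term does not depend on $b$. A second moment dominates the variance, so
\[
\int|\nabla u_b-u_b\,\nabla\log U_b|^2\,d\nu\ge\Big(\frac1{2^*}-\frac\tau2\Big)^2u^2\,\mathsf V\,.
\]
By \eqref{Fisher} applied to each piece,
\[
\mathsf E\le t^2\,\big(\overline{\mathcal G}+\overline H\big)\,,\qquad t:=\frac{n\,\tau}{n-2-n\,\tau}\le\frac3{148}\,.
\]
With \eqref{Pieces} and \eqref{IMS}, we conclude that $\mathcal G[u,\pi]\ge\mathsf I+\big((1-t^2)\,a-t^2\big)\,\overline H$. The coefficient of $\overline H$ is larger than $1/999$.
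\end{proof}

\begin{corollary}\label{Cor:Sob}
Inequality \eqref{Main} holds for $d=n\ge3$, $p=n/(n-2)$ and $\beta\le10^{-3}$.
\end{corollary}

\begin{proof}
Let $u$ be smooth and positive on $\Sn$, with $Q[u]=1$, and let $\pi=u^{2^*}/\int u^{2^*}$. Jensen's inequality with respect to $\pi_b$ gives
\[
\log\int\pi^{1-\beta}J_b^\beta\ge-\,(1-\beta)\,H(\pi_b|\pi)-\beta\,H(\pi_b|J_b)\,.
\]
Since $\beta/(1-\beta)\le1/999$, Theorem~\ref{Thm:Mix} shows that $\mathcal G[u,\pi]\ge\inf_bD_\beta(J_b\,\|\,\pi)$. By \eqref{Deficit} and stereographic projection, this is \eqref{Main}.

The general case follows by replacing $f$ with $|f|$ and by density. Indeed, for any probability density $B$,
\begin{equation}\label{Cont}
\int\big|\rho_1^{1-\beta}-\rho_2^{1-\beta}\big|\,B^\beta\le\nrm{\rho_1-\rho_2}1^{1-\beta}\,,
\end{equation}
so that $\mathcal R_\beta$ is continuous on $\mathrm L^{2p}\setminus\{0\}$.
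\end{proof}

\section{The subcritical range}\label{Sec:Sub}

Here $\theta<1$, and $n=2\,N-d$ is a real number. Conformal invariance is not available, but subcriticality provides pointwise estimates. We choose
\[
\mathcal A[f]:=(p-1)^2\,\nrm{\nabla f}2^2+\mathsf b\,\nrm f{p+1}^{p+1}\,,\qquad\mathsf b:=4\,\tfrac{d-p\,(d-2)}{p+1}\,.
\]
Then $\delta[f]:=\mathcal A[f]-\mathsf K\,\nrm f{2p}^{2p\gamma}$ is non-negative and $\delta[F_p]=0$. The scaling
\begin{equation}\label{Scaling}
f\mapsto t^{2/(p-1)}\,f(t\,\cdot)
\end{equation}
multiplies $\mathcal A$ and $\delta$ by $t^{n-2}$, and multiplies the mass $\nrm f{2p}^{2p}$ and $\mathsf M_\beta$ by $t^n$.

We shall use the following result of M.~Bonforte, J.~Dolbeault, B.~Nazaret and N.~Simonov \cite[Introduction and Chapter~5]{BDNS}. Let $m=\frac{p+1}{2p}$, $\mathcal B=F_p^{2p}$, and
\begin{align*}
\mathcal F[v]&:=\frac1{m-1}\int_{\R^d}\big(v^m-\mathcal B^m-m\,\mathcal B^{m-1}(v-\mathcal B)\big)\,dx\,,\\
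\mathcal I[v]&:=\frac m{1-m}\int_{\R^d}v\,|\nabla v^{m-1}-\nabla\mathcal B^{m-1}|^2\,dx\,.
\end{align*}
\emph{For any $A>0$, there is an explicit $\zeta=\zeta(A,p,d)>0$ such that $\mathcal I[v]\ge(4+\zeta)\,\mathcal F[v]$ for any $v\ge0$ with $\int v=M_*$, $\int x\,v=0$ and $\sup_{r>0}r^n\int_{|x|>r}v\le A$.}

\begin{lemma}\label{Lem:BDNS}
If $0\le g\le A\,F_p$, $\int g^{2p}=M_*$ and $\int x\,g^{2p}=0$, then $H(\rho_g|B_{0,1})\le C\,\delta[g]$, where $C$ depends only on $A$, $p$, $d$ and is computable.
\end{lemma}

\begin{proof}
Let $v=g^{2p}$. Expanding the square shows that $\mathcal I[v]-4\,\mathcal F[v]=\frac{p+1}{p-1}\,\delta[g]$. The tail condition follows from $v\le A^{2p}\,\mathcal B$, so $\delta[g]$ controls $\mathcal F[v]$. Since $\mathcal B^m\ge\mathcal B$, Taylor's formula gives
\[
\mathcal F[v]\ge\frac m2\,A^{2p\,(m-2)}\int\Big(\frac v{\mathcal B}-1\Big)^2\mathcal B\,.
\]
The last integral is at least $M_*\,H(\rho_g|B_{0,1})$.
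\end{proof}

\begin{proposition}\label{Prop:Sub}
There is a computable $\beta_\star>0$ such that \eqref{NonHom} holds for all $\beta\le\beta_\star$.
\end{proposition}

\begin{proof}
Write $\alpha=1-\beta$, $\mathsf K_*=\mathsf K\,M_*^{\gamma-1}$ and $\mathcal E[f]:=\mathcal A[f]-\mathsf K_*\int|f|^{2p}$. By \eqref{Scaling}, it is enough to prove that $\mathcal E[f]\ge0$ for any $f\ge0$ such that
\begin{equation}\label{Constraint}
\int_{\R^d}f^{2p\alpha}\,B_{y,t}^\beta\,dx\le M_*^\alpha\qquad\forall\,y,\,t\,.
\end{equation}
Assume that $f_0\ge0$ satisfies \eqref{Constraint} and $\mathcal E[f_0]<0$.

We denote by $\BB_r(y)$ the ball of radius $r$ and center $y$. Positive constants $c$, $C$ depend only on $p$ and $d$. Constants $C_\Lambda$ may also depend on a parameter $\Lambda\ge16$. None of them depends on $\beta$, and all of them are computable. We shall choose first $\Lambda$ and then $\beta_\star$.

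\smallskip\noindent\emph{Step 1: a minimal counterexample.} Let $f$ minimize $\mathcal E$ on $\{0\le f\le f_0\}$. It exists by lower semicontinuity and dominated convergence. It satisfies \eqref{Constraint} and $\mathcal E[f]<0$. Comparing $f$ with $(f-\varepsilon\,\phi)_+$ for $\phi\ge0$, we obtain
\begin{equation}\label{Subsol}
-\,(p-1)^2\,\Delta f+\tfrac{p+1}2\,\mathsf b\,f^p\le p\,\mathsf K_*\,f^{2p-1}
\end{equation}
in the weak sense. By \eqref{Constraint} with $t=r$,
\begin{equation}\label{Ball}
\int_{\BB_r(y)}f^{2p\alpha}\,dx\le M_*\,(2^N\,r^d)^\beta\qquad\forall\,y,\,r\,.
\end{equation}
Since $\theta<1$, we can fix $s_0<2\,p$ with $s_0>2$ and $s_0>\max\{d,2\}\,(p-1)$. We require that $2\,p\,\alpha\ge s_0$ and $\alpha\ge1/2$. On unit balls, $f^{2p-2}$ is then uniformly bounded in a Lebesgue space of fixed exponent larger than $\max\{d/2,1\}$. The local boundedness theorem for subsolutions \cite[Theorem~4.1]{HL} gives
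\begin{equation}\label{Moser}
\nrm f{\mathrm L^\infty(\BB_{1/2}(y))}\le C\,\nrm f{\mathrm L^2(\BB_1(y))}\le C\,.
\end{equation}

Define $\varepsilon_0$ by $p\,\mathsf K_*\,\varepsilon_0^{p-1}=\frac{p+1}4\,\mathsf b$. We call $y$ a \emph{core} if $\nrm f{\mathrm L^\infty(\BB_{1/2}(y))}>\varepsilon_0$. There is at least one core, since otherwise $\mathsf K_*\,f^{2p}\le\mathsf b\,f^{p+1}$ and $\mathcal E[f]\ge0$. After a translation, we may assume that $0$ is a core. By \eqref{Moser},
\begin{equation}\label{Core}
\int_{\BB_1(y)}f^{2p\alpha}\,dx\ge c\quad\text{and}\quad\int_{\BB_1(y)}f^{2p}\,dx\ge c\qquad\text{for any core }y\,.
\end{equation}
If $\BB_r(x)$ contains no core, \eqref{Subsol} gives $-\Delta f+c\,f^p\le0$ on this ball. Comparison with the Keller-Osserman barrier $z\mapsto C\,\big(r/(r^2-|z-x|^2)\big)^{2/(p-1)}$ (see \cite{Ke,Os}) shows that
\begin{equation}\label{KO}
f\le C\,r^{-2/(p-1)}\qquad\text{a.e. in }\BB_{r/2}(x)\,.
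\end{equation}

\smallskip\noindent\emph{Step 2: isolating a cluster.} With $c$ as in \eqref{Core}, fix an integer $j_0>2\,M_*/c$. We require that $(2^N\Lambda^{(2j_0+2)d})^\beta\le2$. One of the shells $\{\Lambda^j<|x|\le\Lambda^{j+1}\}$, $0\le j\le2\,j_0$, contains no core. Otherwise the shells with even $j$ would provide $j_0+1$ disjoint unit balls centered at cores, in contradiction with \eqref{Ball} and \eqref{Core}. Let $L$ be the inner radius of such a shell, and set
\[
R:=\inf\{|y|\,:\,y\text{ is a core and }|y|>L\}\in[\Lambda\,L,+\infty]\,.
\]
By \eqref{KO}, $f\le C\,|x|^{-2/(p-1)}$ if $2\,L\le|x|\le R/2$. With \eqref{Moser}, we get $f\le C_\Lambda\,F_p$ on $\BB_{R/2}(0)$.

If $R=\infty$, let $g:=f$. Otherwise, choose cut-off functions with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $\BB_{R/4}(0)$, $\chi=0$ outside $\BB_{R/2}(0)$, $0\le\chi,\tilde\chi\le1$ and $|\nabla\chi|+|\nabla\tilde\chi|\le C/R$. Let $g:=\chi\,f$. Since $\chi^{p+1}+\tilde\chi^{p+1}\le1$,
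\[
\mathcal E[g]+\mathcal E[\tilde\chi\,f]\le\mathcal E[f]+C\int_{R/4<|x|<R/2}\Big(\frac{f^2}{R^2}+f^{2p}\Big)\,dx\le\mathcal E[f]+C\,R^{2-n}\,.
\]
By minimality, $\mathcal E[\tilde\chi\,f]\ge\mathcal E[f]$. Hence
\begin{equation}\label{Upper}
\mathcal E[g]\le C\,R^{2-n}\quad\text{if }R<\infty\,,\qquad\mathcal E[g]<0\quad\text{if }R=\infty\,.
\end{equation}

\smallskip\noindent\emph{Step 3: the long range gain.} We have $g\le C_\Lambda\,F_p$, and $M:=\int g^{2p}$ satisfies $c\le M\le C_\Lambda$. The center of mass $x_0$ of $g^{2p}$ satisfies $|x_0|\le C_\Lambda$. We translate by $x_0$, rescale by \eqref{Scaling} with $t^n\,M=M_*$, and apply Lemma~\ref{Lem:BDNS}. With $B:=B_{x_0,t}$, this gives $H(\rho_g|B)\le C_\Lambda\,\delta[g]$. By Jensen's inequality,
\[
\int_{\R^d}g^{2p\alpha}\,B^\beta\,dx\ge M^\alpha\,e^{-\beta\,C_\Lambda\,\delta[g]}\,.
\]
If $R<\infty$, choose a core $y$ with $R\le|y|\le R+1$. The ball $\BB_1(y)$ does not meet the support of $g$, and $B\ge R^{-2N}/C_\Lambda$ on this ball. We require that $C_\Lambda^\beta\le2$. Then \eqref{Constraint} and \eqref{Core} imply
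\[
(M/M_*)^\alpha\,e^{-\beta\,C_\Lambda\,\delta[g]}\le1-\kappa\,,\qquad\kappa:=c\,R^{-2N\beta}\,.
\]
This also holds if $R=\infty$, with $\kappa=0$. Therefore $\log(M/M_*)\le2\,\beta\,C_\Lambda\,\delta[g]-\kappa$, and
\begin{align*}
\mathcal E[g]&=\delta[g]+\mathsf K_*\,M\,\big((M/M_*)^{\gamma-1}-1\big)\\
&\ge\delta[g]-(1-\gamma)\,\mathsf K_*\,M\,\log(M/M_*)\ \ge\ (1-\beta\,C_\Lambda)\,\delta[g]+c\,\kappa\,.
\end{align*}
We finally require that $\beta\,C_\Lambda\le1$ and $4\,N\,\beta\le n-2$. If $R=\infty$, we get $\mathcal E[g]\ge0$, which contradicts \eqref{Upper}. If $R<\infty$, we get $c\,R^{-(n-2)/2}\le C\,R^{2-n}$. As $R\ge\Lambda$, this is impossible once $\Lambda$ has been chosen large enough in terms of $p$ and $d$. The requirements on $\beta$ then define $\beta_\star$.
\end{proof}

\section{Proofs of Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:LSI}}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
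The existence of $\beta_\star$ follows from Proposition~\ref{Prop:Sub} if $\theta<1$, and from Corollary~\ref{Cor:Sob} if $\theta=1$.

\smallskip\noindent\emph{The universal order.} Assume that $\theta<1$ and that $2\,N=4\,p/(p-1)$ is an integer. Then $n$ is an integer, $n\ge3$ and $n>d$. We use the lifting of D.~Bakry (see \cite{BGL,CF}). By density, we may take $f=\phi+\varepsilon\,F_p$, with $0\le\phi\in C_c^\infty(\R^d)$ and $\varepsilon>0$. Let
\[
F(x,x'):=\big(f(x)^{1-p}+|x'|^2\big)^{-\frac{n-2}2}\,,\qquad(x,x')\in\R^d\times\R^{n-d}\,.
\]
An integration in $x'$ gives, with positive constants depending only on $p$ and $d$,
\[
\int|\nabla F|^2\,dx'=c_1\,|\nabla f|^2+c_2\,f^{p+1}\,,\qquad\int F^{2^*}dx'=c_3\,f^{2p}\,.
\]
The marginal in $x$ of a Barenblatt profile on $\R^n$ with exponent $n$ is one of the $B_{y,t}$. By H\"older's inequality in $x'$, taking marginals does not increase $D_\beta$. Hence Corollary~\ref{Cor:Sob} applied to $F$ yields, for $\beta\le10^{-3}$,
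\[
c_1\,\nrm{\nabla f}2^2+c_2\,\nrm f{p+1}^{p+1}\ge c_4\,\nrm f{2p}^{2p\gamma}\,e^{(1-\gamma)\,\mathcal R_\beta[f]}\,.
\]
If $f=F_p$, then $F$ is optimal for Sobolev's inequality and equality holds. Thus $c_4$ is the best constant $\mathsf K$ for this combination, and we have proved \eqref{NonHom}.

\smallskip\noindent\emph{Optimality.} Fix a unit vector $e$ and let $f_L:=\sum_{i=1}^kF_p(\cdot-i\,L\,e)$. As $L\to\infty$, each integral which enters $\mathcal L$ converges to $k$ times its value at $F_p$. Since $\frac\theta2+\frac{1-\theta}{p+1}-\frac1{2p}=\frac\theta d$, we get $\mathcal L[f_L]\to\log k$.

Given $\varepsilon>0$, there is an $r$ such that, for large $L$, the density $\rho_{f_L}$ is within $\varepsilon$ in $\mathrm L^1$ of a function supported in the balls $\BB_r(i\,L\,e)$, with mass at most $1/k$ in each of them. By \eqref{Cont} and H\"older's inequality, any Barenblatt profile $B$ satisfies
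\[
\int_{\R^d}\rho_{f_L}^{1-\beta}\,B^\beta\,dx\le\varepsilon^{1-\beta}+k^{\beta-1}\sum_{i=1}^k\Big(\int_{\BB_r(iLe)}B\,dx\Big)^\beta\,.
\]
All balls but one are at distance at least $L/2-r$ from the center of $B$. As $B$ is radially decreasing, its mass in each of those balls is at most $r^d/(L/2-r)^d$. Hence $\liminf_{L\to\infty}\mathcal R_\beta[f_L]\ge\log k$. The matching upper bound follows from \eqref{Main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:LSI}]
By density, we may assume that $\rho=\phi^4$ with $\phi\in C_c^\infty(\R^d)$. For a large integer $N$, let $p=N/(N-2)$ and $f=\rho^{1/(2p)}$. Then $\mathcal L[f]=S_N[\rho]-S_N[B_N]$, where $B_N:=B_{0,\sqrt{2N}}$ and
\[
S_N[\rho]:=\frac d2\,\log\int_{\R^d}\rho^{-1-\frac2N}\,|\nabla\rho|^2\,dx+(N-d)\,\log\int_{\R^d}\rho^{1-\frac1N}\,dx\,.
\]
As $N\to\infty$, $B_N$ converges in $\mathrm L^1$ to the standard Gaussian density, and $S_N[B_N]\to\frac d2\log(2\,\pi\,e\,d)$. Hence $\mathcal L[f]$ converges to the left hand side of the inequality. By \eqref{Cont} with the roles of the two densities exchanged, the integrals $\int\rho^{1-\beta}B^\beta$ converge uniformly over all translations and dilations $B$ of $B_N$. Thus $\mathcal R_\beta[f]$ converges to the right hand side. Optimality follows as above, using $k$ distant translates of a Gaussian density.
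\end{proof}

\section{Concluding remarks}\label{Sec:Concl}

\noindent(i) \emph{What is optimal.} The constant in \eqref{Main} is optimal for each $\beta\le\beta_\star$, and it is determined by configurations with several bumps. We do not claim that it is saturated near a single optimal function, and we do not know the largest admissible order. Some restriction on $\beta$ is necessary. Indeed, if $f$ has compact support, then $\mathcal R_\beta[f]\to+\infty$ as $\beta\to1$: concentrated profiles are far from $\rho_f$, and all other profiles put a definite mass outside its support.

\smallskip\noindent(ii) \emph{Uniformity.} If $4\,p/(p-1)$ is not an integer, our value of $\beta_\star$ depends on the constant $\zeta$ of \cite{BDNS}. It is very small and it is not uniform in $p$ and $d$. Whether a universal order exists for all exponents is left open.

\smallskip\noindent(iii) \emph{The fast diffusion flow.} Let $v$ be a solution of $\partial_tv=\Delta v^m$ with $m=1-1/N$ and unit mass, regular enough for the computations of \cite{ST}. Its R\'enyi entropy power is $\mathcal N:=(\int v^m)^{2N/d-1}$. With $f=v^{1/(2p)}$, one has $\mathcal N'=\kappa_*\,e^{2\mathcal L[f]/d}$, where $\kappa_*$ is the constant slope of $\mathcal N$ along the Barenblatt solution. Theorem~\ref{Thm:Main} therefore gives
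\[
\mathcal N'(t)\ge\kappa_*\,\exp\Big(\frac2d\,\inf_BD_\beta\big(B\,\|\,v(t,\cdot)\big)\Big)\,.
\]
Initial data made of $k$ distant bumps show that the factor $2/d$ cannot be increased.

\appendix
\section{Computation of the constants}\label{App}

In Lemma~\ref{Lem:Herbst}, we have $q-2=6/(2\,n-3)$ and $q/(q-2)=2\,n/3$. Hence
\[
\frac{n+1}{\lambda\,(q-2)}=\frac23\,\Big(2+\frac{3\,(n-1)}{n\,(n-2)}\Big)\le\frac83\,.
\]
The bound $L^2/70$ comes from $2.02/150<1/70$. Next, let
\[
\phi(r):=2\,r-1+e^{-2r}=4\,r^2\int_0^1(1-\sigma)\,e^{-2r\sigma}\,d\sigma\,.
\]
The function $\phi$ is increasing, while $\phi(r)/\sinh^2r$ is decreasing. As $\phi(2)>3$ and $\sinh^22<14$, we get $\phi(r)\ge\frac3{14}\,L^2$ for all $r$. Thus $\phi(r)/12\ge L^2/56\ge L^2/70$.

In Step 3 of the proof of Proposition~\ref{Prop:Loc}, we used $(n+1)/(n-2)\le4$ and $1+(n+1)/\lambda\le19/3$. The bound $X\le11\,Y$ follows from
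\[
\tfrac{19}3\,\sqrt{\tfrac83}<10.35\qquad\text{and}\qquad\tfrac{20}3+11\times10.35<121\,.
\]

In Theorem~\ref{Thm:Mix}, $t=n/(150\,n-302)\le3/148$. Hence $t^2<0.000411$ and
\[
(1-t^2)\,a-t^2>0.00125>\tfrac1{999}\,.
\]

\end{document}
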